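\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\def\Och{\Omega^{\mathrm{ch}}}
\def\cF{{\mathscr F}}
\def\cH{{\mathscr H}}
\def\cO{{\mathscr O}}
\def\cQ{{\mathscr Q}}
\def\fk{{\mathfrak k}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Counting the states of the chiral de Rham complex]{Counting the states of the chiral de Rham complex:\\ Beyond the elliptic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of the individual cohomology groups of the chiral de Rham complex (CDR) with the conformal weight. On a compact irreducible Hyper-K\"ahler manifold we prove that almost all of the cohomology lies in the middle degree, where it obeys an explicit Cardy formula. On a Calabi-Yau threefold of positive Euler number we prove that $H^1$ and $H^2$ have the full Cardy growth of central charge $9$, exponentially larger than the elliptic genus. It follows that in this case the cohomology of CDR is too large to be the half-twist of a modular invariant theory with the generic chiral algebra.
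\end{abstract}
\maketitle

\section{Introduction}
Malikov, Schechtman and Vaintrob \cite{msv} attached to each complex manifold $M$ a sheaf of vertex superalgebras $\Och_M$, its \emph{chiral de Rham complex}. Kapustin \cite{kapustin} and Witten \cite{witten} argued that $H^*(M,\Och_M)$ is the space of BPS states of the $\sigma$-model with target $M$, computed in perturbation theory. The supersymmetry of this model has been found in CDR. Building on \cite{bzhs}, Heluani \cite{heluani} showed that the $C^\infty$ version of the sheaf has two commuting $N=2$ structures when $M$ is Calabi-Yau, and two commuting $N=4$ structures when $M$ is Hyper-K\"ahler. In the physical dictionary one sector acts on $H^*(M,\Och_M)$, and the $U(1)$ charge of the other is the cohomological degree.

Much less is known about the states themselves. Let $M$ be compact and let $h^j(N,p)$ be the dimension of the part of $H^j(M,\Och_M)$ of conformal weight $N$ and fermionic charge $p$. The alternating sums over $j$ form the elliptic genus \cite{bl}. The group $H^0$ was determined for Ricci-flat K\"ahler manifolds in \cite{song,ls}, and for a K3 surface this and duality determine everything \cite{songk3,wendland}. In higher dimension the elliptic genus does not tell how much cancellation takes place between the intermediate degrees. Two expectations have been formulated about it.

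The first is that for Hyper-K\"ahler targets almost no cancellation takes place. This is what allows one to read the entropy of \cite{sv} from an index. Physical arguments are given in \cite{dgms,hitz}, and a sharper form is known as the R-charge concentration conjecture (see \cite{hs,belin}). The second, due to Wendland \cite{wendland}, who modified a proposal of Kachru and Tripathy \cite{kt}, is that for every compact Calabi-Yau manifold the numbers $h^j(N,p)$ are the BPS multiplicities of a generic $\sigma$-model with that target.

In this article we prove the first expectation for CDR in the limit of large conformal weight, and we find an obstruction to the second. If $M$ is irreducible Hyper-K\"ahler of complex dimension $2n$, we show that
\[
h^n(N,p)\sim (n+1)\,\frac{e^{2\pi\sqrt{nN}}}{4N},\qquad \frac{h^j(N,p)}{h^n(N,p)}\longrightarrow 0\quad (j\neq n)
\]
(see Theorem \ref{thm:hk}). If $M$ is a Calabi-Yau threefold with Euler number $e(M)>0$, we show that
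\[
\bigl(\kappa\, e(M)+o(1)\bigr)\,\frac{e^{\pi\sqrt{6N}}}{4N}\leq h^1(N,p)\leq C_M\,\frac{e^{\pi\sqrt{6N}}}{4N}
\]
for an explicit universal constant $\kappa>0$ (see Theorem \ref{thm:cy3}). The coefficients of the elliptic genus of a threefold are only $O(e^{\pi\sqrt{6N}/3})$, so it sees almost none of these classes. On the other hand, modular invariance forces the BPS states of a theory with the generic chiral algebra to be negligible compared with the lower bound (see Theorem \ref{thm:compare}). If the $\sigma$-model is such a theory, almost all of the cohomology of CDR must be removed by non-perturbative effects.

The lower bound comes from the fact that the non-linear terms in the transition functions of CDR raise the number of covariant indices minus the number of contravariant ones. This produces a subsheaf whose Euler characteristic is large, although that of the whole sheaf is small. To evaluate it we find the limiting distribution of the weights of the Fock space, by an argument familiar from random partitions \cite{fristedt}. The upper bounds come from a version of Demailly's holomorphic Morse inequalities \cite{demailly} which is uniform over all representations of the holonomy group. We prove it by Berman's rescaling method \cite{berman}. Morse inequalities were combined with a probabilistic estimate for jet bundles in \cite{demailly2}, and the pairing of curvature eigenvalues on a Hyper-K\"ahler manifold underlies Verbitsky's vanishing theorems for line bundles \cite{verbitsky}.

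We obtain no lower bound for threefolds with $e(M)\leq 0$, nor in odd dimensions greater than three. We do not construct the $\sigma$-model. The properties of it that we use are listed in Definition \ref{defn:spectrum} and enter only in that section.

The article is arranged in the following way. In section \ref{sec:cdr} we recall CDR and define its degree filtration. In section \ref{sec:fock} we describe the Fock space in large conformal weight. In section \ref{sec:cardy} we prove the estimates common to all Calabi-Yau manifolds. Sections \ref{sec:hk} and \ref{sec:cy} treat Hyper-K\"ahler manifolds and threefolds, and section \ref{sec:sigma} contains the comparison with the $\sigma$-model. The probabilistic and analytic proofs are collected in the Appendix.

Throughout, $M$ is a compact connected complex manifold of complex dimension $d\geq 2$, and $\Och_M$ is the holomorphic version of the sheaf. The letter $C$ denotes constants which may change from line to line.

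\section{The chiral de Rham complex and its degree filtration}\label{sec:cdr}
We follow \cite{msv}. A holomorphic coordinate system $\{x^i\}$ on $U\subset M$ gives fields
\[
b^i(z)=\sum b^i_mz^{-m},\quad \phi^i(z)=\sum\phi^i_mz^{-m},
\]
\[
a_i(z)=\sum a_{i,m}z^{-m-1},\quad \psi_i(z)=\sum\psi_{i,m}z^{-m-1},
\]
and an identification $\Och_M(U)=\cO(U)\otimes W$. Here $W$ is the free supercommutative algebra on the even variables $b^i_{-m},a_{i,-m}$ and the odd variables $\phi^i_{1-m},\psi_{i,-m}$, with $m\geq1$. The mode $b^i_0$ is multiplication by $x^i$, the mode $a_{i,0}$ is $\partial/\partial x^i$, and the remaining modes are derivatives with respect to the conjugate variables.

A variable with index $-m$ has \emph{conformal weight} $m$. The \emph{fermionic charge} is the number of $\phi$'s minus the number of $\psi$'s. Both gradings are independent of the coordinates. We write $W_{N,p}$ and $\Och_{N,p}$ for the parts of weight $N$ and charge $p$. We also allow the symbol $p=*$, meaning the sum over all charges. We put
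\[
h^j(N,p)=\dim H^j(M,\Och_{N,p}).
\]

The group $GL_d$ acts on $W$, with $b,\phi$ transforming as covectors and $a,\psi$ as vectors. Each $W_{N,p}$ is a finite dimensional representation. For a representation $V$ we denote by $V_M$ the associated holomorphic tensor bundle. We give the variables $b,\phi$ \emph{degree} $1$ and the variables $a,\psi$ degree $-1$, and write $W^k$ for the part of degree $k$. The following is a variant of the filtration in \cite{msv}.

\begin{lem}\label{lem:filtration}
The subspaces $\cO(U)\otimes W^{\geq k}_{N,p}$ glue to subsheaves $\cF^k\subset\Och_{N,p}$. They form a finite decreasing filtration, and $\cF^k/\cF^{k+1}$ is the sheaf of sections of $(W^k_{N,p})_M$.
\end{lem}
\begin{proof}
As operators on $\cO(U)\otimes W$, the modes $b_0$ and $a_0$ have degree $0$. All other modes of $b$ and $\phi$ have degree $1$, and all other modes of $a$ and $\psi$ have degree $-1$. By Taylor's formula, the field attached to a function $F$ is $F(b_0)$ plus terms of positive degree.

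Let $\tilde x=g(x)$ be new coordinates, with inverse $x=f(\tilde x)$. By \cite[\S3]{msv} the new fields are the normally ordered products
\[
\tilde b^i=g^i(b),\quad \tilde\phi^i=\frac{\partial g^i}{\partial x^j}\phi^j,\quad
\tilde\psi_i=\frac{\partial f^j}{\partial\tilde x^i}\psi_j,\quad
\tilde a_i=a_j\frac{\partial f^j}{\partial\tilde x^i}+\frac{\partial^2f^k}{\partial\tilde x^i\partial\tilde x^l}\frac{\partial g^l}{\partial x^r}\phi^r\psi_k ,
\]
where repeated indices are summed. Hence, up to terms of strictly higher degree, the new creation operators ($m\geq1$) are
\[
\frac{\partial g^i}{\partial x^j}(b_0)\,b^j_{-m},\qquad \frac{\partial g^i}{\partial x^j}(b_0)\,\phi^j_{1-m},\qquad
\frac{\partial f^j}{\partial\tilde x^i}(g(b_0))\,\psi_{j,-m},\qquad \frac{\partial f^j}{\partial\tilde x^i}(g(b_0))\,a_{j,-m}.
\]
A monomial of degree $k$ in the new variables, applied to a function, is therefore given by the tensor transformation law modulo $\cO(U)\otimes W^{>k}$. The same holds for the inverse change of coordinates, and the Lemma follows.
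\end{proof}

\section{The Fock space in large conformal weight}\label{sec:fock}
For $N\geq1$ put
\begin{equation}\label{eq:Z}
\beta=\pi\sqrt{\frac d{2N}},\qquad Z_*(N)=\sqrt{\frac{\beta}{4\pi N}}\;e^{\pi\sqrt{2dN}},\qquad Z_p(N)=\frac{e^{\pi\sqrt{2dN}}}{4N}\quad(p\in\mathbb Z).
\end{equation}
The exponent is Cardy's $2\pi\sqrt{cN/6}$ with $c=3d$. From now on $p\in\mathbb Z\cup\{*\}$ is fixed and $N\to\infty$.

We label the weights of the diagonal torus of $GL_d$ by $\mu\in\mathbb Z^d$, in such a way that the covectors have the standard basis vectors as weights. A vector of weight $\mu$ has degree $\mu_1+\dots+\mu_d$. We choose a weight $\mu$ of $W_{N,p}$ at random, with probability proportional to its multiplicity.

\begin{prop}\label{prop:fock}
\begin{enumerate}
\item $\dim W_{N,p}\sim(\beta/2\pi)^d\,Z_p(N)$.
\item Every moment of $\beta|\mu|$ stays bounded, and $\beta\mu$ converges in law to a vector $X=(X_1,\dots,X_d)$ of independent random variables with
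\[
\bE\, e^{uX_i}=\frac{\pi u}{\sin\pi u},\qquad |\operatorname{Re}u|<1 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
See the Appendix.
\end{proof}

In particular, by uniform integrability,
\begin{equation}\label{eq:limit}
\bE\bigl[F(\beta\mu)\,\mathbf 1_{\beta\mu\in B}\bigr]\longrightarrow\bE\bigl[F(X)\,\mathbf 1_{X\in B}\bigr]
\end{equation}
whenever $F$ is a polynomial and $B$ is $\mathbb R^d$ or a half-space.

\begin{rem}
Up to scale, $X_i$ has the law of the area enclosed by a planar Brownian loop. This is the law that produces the $\hat A$ class in Bismut's proof of the index theorem \cite{bismut}, and it will do the same below.
\end{rem}

\section{Cardy bounds for Ricci-flat K\"ahler manifolds}\label{sec:cardy}
From now on $M$ has a K\"ahler metric with holonomy contained in $K$, where either $K=SU(d)$, or $d=2n$ and $K=Sp(n)$. We fix an invariant inner product on the Lie algebra $\fk$. A unitary representation $V$ of $K$ defines a Hermitian holomorphic bundle $V_M$. This agrees with our previous notation when $V$ is restricted from $GL_d$. If $V$ is irreducible with highest weight $\lambda$ we put $s(V)=1+|\lambda|$.

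The curvature $R_x$ at $x\in M$ is a $\fk$-valued $(1,1)$-form. Each $\eta\in\fk^*$ therefore gives a real $(1,1)$-form $\eta(R_x)$, that is, a Hermitian form on $T_xM$.

\begin{defn}
An integer $j$ is \emph{admissible} if for some $x$ and $\eta$ the form $\eta(R_x)$ has $j$ negative and $d-j$ positive eigenvalues.
\end{defn}

\begin{lem}\label{lem:admissible}
If $K=SU(d)$, then $0$ and $d$ are not admissible. If $K=Sp(n)$, then no $j\neq n$ is admissible.
\end{lem}
\begin{proof}
By the symmetry of the Riemann tensor in its two pairs of indices, the form $\alpha=\eta(R_x)$ lies in $\fk\subset\Lambda^2T^*_xM$. In the first case the Hermitian form is traceless, so it is not definite. In the second case $\alpha$ is invariant under the complex structure $I$ and under a second complex structure $J$ anticommuting with it. Then $\alpha(Jv,IJv)=-\alpha(v,Iv)$, so the numbers of positive and negative eigenvalues are equal.
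\end{proof}

\begin{lem}\label{lem:morse}
There is a constant $C$ such that for all $j$ and all irreducible representations $V$ of $K$,
\[
\dim H^j(M,V_M)\leq C\,s(V)^d\dim V .
\]
If $j$ is not admissible, then $\dim H^j(M,V_M)=o\bigl(s(V)^d\dim V\bigr)$ as $s(V)\to\infty$.
\end{lem}
\begin{proof}
See the Appendix. No condition is placed on the distance from $\lambda$ to the walls of the Weyl chamber.
\end{proof}

\begin{thm}\label{thm:general}
Let $\mathscr G$ be one of the sheaves $\Och_{N,p}$, $\cF^k$ or $\Och_{N,p}/\cF^k$.
\begin{enumerate}
\item $\dim H^j(M,\mathscr G)=O(Z_p(N))$ for all $j$.
\item $\dim H^j(M,\mathscr G)=o(Z_p(N))$ if $j$ is not admissible.
\item $\sum_j(-1)^jh^j(N,p)=\bigl((\sqrt{-1})^d\chi(\cO_M)+o(1)\bigr)Z_p(N)$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $W_{N,p}=\bigoplus_\alpha V_\alpha$ as a sum of irreducible representations of $K$, and let $r=\dim W_{N,p}$. By Lemma \ref{lem:filtration},
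\[
\dim H^j(M,\mathscr G)\leq\sum_\alpha\dim H^j(M,(V_\alpha)_M).
\]
Since $K$ is simple, the trace form of an irreducible representation is a multiple of the inner product of $\fk$. Comparing its traces on $\fk$ and on a Cartan subalgebra, we find that the average of $|\nu|^2$ over the weights $\nu$ of the representation is
\[
\frac{\operatorname{rank}K}{\dim K}\,\langle\lambda,\lambda+2\rho\rangle\geq\frac{\operatorname{rank}K}{\dim K}\,|\lambda|^2 .
\]
As $d\geq2$, Jensen's inequality bounds $|\lambda|^d$ by a constant times the average of $|\nu|^d$. The weights $\nu$ occurring in $W_{N,p}$ are the restrictions of the weights $\mu$. So Proposition \ref{prop:fock} gives
\[
\sum_\alpha s(V_\alpha)^d\dim V_\alpha\leq C\,r\,\bE(1+|\mu|^d)=O(r\beta^{-d})=O(Z_p(N)).
\]
Now (1) follows from Lemma \ref{lem:morse}. If $j$ is not admissible, the same Lemma gives $\dim H^j(M,V_M)\leq(\varepsilon\,s(V)^d+C_\varepsilon)\dim V$ for each $\varepsilon>0$. Since $r=o(Z_p(N))$, this proves (2).

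Let $y_1,\dots,y_d$ be the Chern roots of the tangent bundle. By Lemma \ref{lem:filtration} and the Riemann-Roch theorem, the left side of (3) is $r\int_M\mathrm{Td}(M)\,\bE\,e^{-\mu\cdot y}$. By (\ref{eq:limit}), the components of positive degree of $\mathrm{Td}(M)$ contribute $O(r\beta^{1-d})$, and the rest is
\[
r\beta^{-d}\Bigl(\int_M\prod_i\frac{\pi y_i}{\sin\pi y_i}+o(1)\Bigr)=r\beta^{-d}\bigl((2\pi\sqrt{-1})^d\hat A(M)+o(1)\bigr).
\]
Finally $\hat A(M)=\chi(\cO_M)$, because $c_1(M)=0$.
\end{proof}

\section{Hyper-K\"ahler case: $d=2n$}\label{sec:hk}
\begin{thm}\label{thm:hk}
Let $M$ be a compact irreducible Hyper-K\"ahler manifold of complex dimension $2n$. Then
\[
h^n(N,p)\sim(n+1)\,Z_p(N),\qquad h^j(N,p)=o(Z_p(N))\quad\text{for }j\neq n .
\]
In particular, for $p\in\mathbb Z$ the total dimension $\sum_jh^j(N,p)$ is asymptotic to the absolute value of the corresponding coefficient of the elliptic genus.
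\end{thm}
\begin{proof}
Take $K=Sp(n)$. The estimate for $j\neq n$ is Theorem \ref{thm:general}(2) together with Lemma \ref{lem:admissible}. The estimate for $j=n$ then follows from Theorem \ref{thm:general}(3), since $\chi(\cO_M)=n+1$.
\end{proof}

\begin{rem}
In the $\sigma$-model, $j-n$ is the weight for the $SU(2)$ symmetry of the second $N=4$ sector. In that language the Theorem says that almost all BPS states are singlets. For Hilbert schemes of K3 surfaces, $N\gg n$ is the regime of \cite{sv}. The word ``almost'' cannot be removed, as $H^0$ already shows; see also \cite{belin}. Our estimates are not uniform in $n$.
\end{rem}

\section{Calabi-Yau case: $d=3$}\label{sec:cy}
Let $d=3$ and $K=SU(3)$. The elliptic genus of $M$ is $\frac12e(M)\,\vartheta_1(\tau,2z)/\vartheta_1(\tau,z)$, up to a sign convention. By the quintuple product identity each of its non-zero coefficients is $\pm\frac12e(M)$ times a partition number, and in weight $N$ they are $O(e^{\pi\sqrt{2N/3}})$. The cohomology can be far larger. Put
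\begin{equation}\label{eq:kappa}
\kappa=\frac1{8\pi}\int_0^\infty\frac{\sinh^3x-x^3\cosh x}{x\,\sinh^6x}\,dx .
\end{equation}
The coefficient of $x^{2k+3}/(2k+3)!$ in the numerator is
\[
\tfrac14(3^{2k+3}-3)-(2k+1)(2k+2)(2k+3).
\]
This is zero for $k=0,1$ and positive for $k\geq2$. Hence the integral converges and $\kappa>0$.

\begin{thm}\label{thm:cy3}
Let $M$ be a Calabi-Yau threefold with $e(M)>0$. There is a constant $C_M$ such that for $j=1,2$,
\[
\bigl(\kappa\,e(M)+o(1)\bigr)\,Z_p(N)\leq h^j(N,p)\leq C_M\,Z_p(N).
\]
\end{thm}
\begin{proof}
The upper bound is Theorem \ref{thm:general}(1). Since $\chi(\cO_M)=0$ and the degrees $0,3$ are not admissible, parts (2) and (3) give $h^2(N,p)=h^1(N,p)+o(Z_p(N))$. It remains to bound $h^1$ from below.

Let $\cF=\cF^0$ and $\cQ=\Och_{N,p}/\cF$. The exact sequence
\[
H^0(M,\cQ)\to H^1(M,\cF)\to H^1(M,\Och_{N,p})
\]
and Theorem \ref{thm:general}(2) give
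\begin{equation}\label{eq:onesided}
\begin{aligned}
h^1(N,p)&\geq-\chi(M,\cF)-\dim H^3(M,\cF)-\dim H^0(M,\cQ)\\
&=-\chi(M,\cF)+o(Z_p(N)).
\end{aligned}
\end{equation}

We compute $\chi(M,\cF)$ from Lemma \ref{lem:filtration}. We have $\mathrm{Td}(M)=1+c_2/12$, and every tensor bundle has vanishing first Chern class. Hence
\[
\chi(M,\cF)=-\frac16\int_M\sum_\mu(\mu\cdot y)^3,
\]
where the sum is over the weights of $W_{N,p}$ with $\mu_1+\mu_2+\mu_3\geq0$, counted with multiplicity. This collection is invariant under permutations of the coordinates. Since $c_1=0$ we have $\sum y_i^3=3c_3$ and $\sum_{i\neq l}y_i^2y_l=-3c_3$. Expanding the cube, we obtain
\begin{equation}\label{eq:chiF}
-\chi(M,\cF)=\frac{e(M)}2\sum_\mu T(\mu),\qquad T(\mu)=\mu_1^3-3\mu_1^2\mu_2+2\mu_1\mu_2\mu_3 .
\end{equation}
Let $S=X_1+X_2+X_3$. By Proposition \ref{prop:fock}(1) and (\ref{eq:limit}),
\begin{equation}\label{eq:chiF2}
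-\chi(M,\cF)=\Bigl(\frac{e(M)}{16\pi^3}\,\bE\bigl[T(X)\mathbf 1_{S\geq0}\bigr]+o(1)\Bigr)Z_p(N).
\end{equation}

The characteristic function of $X_i$ is $\varphi(t)=\pi t/\sinh\pi t$. By independence,
\[
\bE\bigl[T(X)\sin tS\bigr]=\varphi'''\varphi^2-3\varphi''\varphi'\varphi+2(\varphi')^3=\varphi^3\,(\log\varphi)''' .
\]
We have $\bE\,T(X)=0$ by the symmetry $X\mapsto-X$. We also have $\operatorname{sign}S=\frac2\pi\int_0^\infty t^{-1}\sin tS\,dt$, with uniformly bounded partial integrals. Substituting $x=\pi t$ we find
\begin{align*}
\bE\bigl[T(X)\mathbf 1_{S\geq0}\bigr]&=\frac1\pi\int_0^\infty\varphi^3(\log\varphi)'''\,\frac{dt}t\\
&=2\pi^2\int_0^\infty\frac{x^3}{\sinh^3x}\Bigl(\frac1{x^3}-\frac{\cosh x}{\sinh^3x}\Bigr)\frac{dx}x=16\pi^3\kappa .
\end{align*}
Together with (\ref{eq:onesided}) and (\ref{eq:chiF2}) this proves the Theorem.
\end{proof}

\begin{rem}
The Theorem applies to the mirror quintic, to every rigid Calabi-Yau threefold of holonomy $SU(3)$, and to one member of each mirror pair with non-zero Euler number. The lower bound holds for every complex structure in the family. The sign of $e(M)$ matters because the part of positive degree is a subsheaf and not a quotient. For the quintic itself (\ref{eq:onesided}) says nothing, and we do not know whether $h^1(N,p)=o(Z_p(N))$.
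\end{rem}

\section{Comparison with the $\sigma$-model}\label{sec:sigma}
Each sector of a Calabi-Yau threefold $\sigma$-model contains Odake's algebra, the extension of the $N=2$ algebra of central charge $9$ by spectral flow. Its vacuum character is \cite{odake} (see also \cite{ko})
\[
\tr q^{L_0}w^{J_0}=\prod_{m\geq1}\frac{(1+wq^{m-1/2})(1+w^{-1}q^{m-1/2})}{(1-q^m)^2}\sum_{l\in\mathbb Z}\bigl(q^{l^2}w^{2l}-q^{l^2+l+1/2}w^{2l+1}\bigr).
\]
Let $\Theta(s)$ be the supercharacter, that is, the value at $w=-1$ and $q=e^{-s}$. We will use only the following properties of a conformal field theory. Note that $c/24=3/8$.

\begin{defn}\label{defn:spectrum}
A \emph{generic $c=9$ spectrum} consists of a super vector space $\cH_{NS}$ and a vector space $\cH_R$, each with commuting diagonalizable operators $L_0,\bar L_0$ having non-negative eigenvalues, such that the operator
\[
D(t,\bar t)=e^{-t(L_0-3/8)-\bar t(\bar L_0-3/8)}
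\]
satisfies:
\begin{enumerate}
\item its traces on $\cH_{NS}$ and $\cH_R$ converge for all real $t,\bar t>0$;
\item $\tr_{\cH_R}D(t,\bar t)=\str_{\cH_{NS}}D(4\pi^2/t,\,4\pi^2/\bar t)$;
\item the supertrace of $e^{-s\bar L_0}$ on $\ker L_0\subset\cH_{NS}$ is $\Theta(s)$.
\end{enumerate}
Its \emph{BPS series} $B(t)$ is the trace of $e^{-t(L_0-3/8)}$ on $\ker(\bar L_0-3/8)\subset\cH_R$.
\end{defn}

Conditions (1) and (2) are the usual compactness and modular invariance. Condition (3) holds when the theory has no anti-holomorphic fields beyond Odake's algebra. In the dictionary between CDR and the $\sigma$-model, $L_0-3/8$ on $\cH_R$ is the conformal weight $N$, so $B(t)$ should be compared with $\sum_{j,N}h^j(N,*)e^{-tN}$.

\begin{thm}\label{thm:compare}
Let $M$ be a Calabi-Yau threefold with $e(M)>0$. For every generic $c=9$ spectrum,
\[
\lim_{t\to0^+}\frac{B(t)}{\sum_Nh^1(N,*)\,e^{-tN}}=0 .
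\]
In particular, $H^*(M,\Och_M)$ is not isomorphic as a graded vector space to the space of BPS states of any such spectrum.
\end{thm}
\begin{proof}
We bound the numerator by the lightcone limit of modular invariance, as in \cite{kusuki,bosw}. Fix $\bar t$ and put $s=4\pi^2/\bar t$. All terms of the trace on $\cH_R$ are positive, so (2) gives
\[
e^{-3\pi^2/2t}B(t)\leq\str_{\cH_{NS}}\bigl(e^{-4\pi^2L_0/t}\,e^{-s(\bar L_0-3/8)}\bigr).
\]
By (1), (3) and dominated convergence, the right side tends to $e^{3s/8}\Theta(s)$ as $t\to0$. Now let $s\to0$. From $\prod_m(1-e^{-sm})\sim\sqrt{2\pi/s}\,e^{-\pi^2/6s}$ we get $\prod_m(1-e^{-s(m-1/2)})\sim\sqrt2\,e^{-\pi^2/6s}$. The product in $\Theta(s)$ is therefore asymptotic to $s/\pi$, while the sum is asymptotic to $2\sqrt{\pi/s}$. Hence $\Theta(s)\to0$, and
\[
B(t)=o\bigl(e^{3\pi^2/2t}\bigr).
\]

For the denominator, the function $\pi\sqrt{6N}-tN$ of $N$ takes its maximum $3\pi^2/2t$ where $\beta=t$, and its second derivative is $-\beta/2N$. Laplace's method gives $\sum_NZ_*(N)e^{-tN}\sim e^{3\pi^2/2t}$. By Theorem \ref{thm:cy3}, the denominator is at least $(\kappa\,e(M)+o(1))\,e^{3\pi^2/2t}$.
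\end{proof}

\begin{rem}
The generic multiplicities of \cite{wendland} are the minimal ones in a family of $\sigma$-models with target $M$. So they differ from the numbers $h^j(N,p)$ as soon as one member of the family satisfies Definition \ref{defn:spectrum}. Condition (3) is what their equality would itself predict. Indeed, the holomorphic fields would generically be given by $H^0(M,\Och_M)$, which is Odake's algebra \cite{song,ls}, and worldsheet parity exchanges holomorphic and anti-holomorphic fields.

There is no conflict with the perturbative statements of \cite{kapustin,witten}. Worldsheet instantons are known to physicists to remove some classes of low weight in examples \cite{ap}. The Theorem indicates that when $e(M)>0$ they must remove almost all classes.
\end{rem}

\appendix
\section{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:fock}]
By the Jacobi triple product identity, the character of $W$ is
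\[
\sum_{v\in\mathbb Z^d}q^{Q(v)}\zeta^v\prod_{i=1}^d\prod_{m\geq1}\frac1{(1-\zeta_iq^m)(1-\zeta_i^{-1}q^m)(1-q^m)},\qquad Q(v)=\sum_i\frac{v_i(v_i-1)}2 ,
\]
where $\zeta$ is in the torus and the term indexed by $v$ has fermionic charge $\sum v_i$. So the weights of $W_{N,p}$, with multiplicity, are indexed by the following \emph{configurations}: a vector $v\in\mathbb Z^d$, with $\sum v_i=p$ unless $p=*$, and non-negative integers $n^+_{i,m},n^-_{i,m},n^0_{i,m}$ such that
\[
Q(v)+\sum_{i,m}m\,(n^+_{i,m}+n^-_{i,m}+n^0_{i,m})=N .
\]
The weight of a configuration is
\begin{equation}\label{eq:mu}
\mu_i=v_i+\sum_m(n^+_{i,m}-n^-_{i,m}).
\end{equation}
We give the configurations the uniform probability measure.

We first record an elementary fact. Let $A=\pi^2d/2$, so that $\beta=\sqrt{A/N}$. Suppose $\gamma(N)\geq0$ vanishes for $N<0$ and satisfies $\gamma(N)\sim c\,N^{-\alpha}e^{2\sqrt{AN}}$ with $c,\alpha>0$. Then, for large $N$,
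\begin{equation}\label{eq:ratio}
\frac{\gamma(N-l)}{\gamma(N)}\leq Ce^{-\beta l/2}\quad\text{for all }l\geq0,\qquad \frac{\gamma(N-l)}{\gamma(N)}\to e^{-t}\quad\text{if }\beta l\to t .
\end{equation}
The limit is immediate. For the bound, use $2\sqrt{AN}-2\sqrt{A(N-l)}\geq\beta l$. The remaining factor $N^\alpha(1+N-l)^{-\alpha}$ is bounded for $l\leq N/2$, and is at most $N^\alpha\leq Ce^{\beta l/2}$ for $N/2<l\leq N$.

\medskip
(1) Let $P(N)$ be the coefficient of $q^N$ in $\prod_m(1-q^m)^{-3d}$. The classical asymptotic formula for coloured partitions \cite[Thm 6.2]{andrews} reads
\[
P(N)\sim(\beta/2\pi)^{3d/2}\,Z_*(N).
\]
We have $r(N):=\dim W_{N,p}=\sum_vP(N-Q(v))$. Apply (\ref{eq:ratio}) to $P$, and note that $Q(v)\geq(|v|^2-d)/4$. Then $r(N)/P(N)$ is a Riemann sum in the variable $\sqrt\beta\,v$, whose terms tend to $e^{-\beta|v|^2/2}$ and are dominated by $Ce^{-\beta|v|^2/8}$. For $p=*$ it is asymptotic to $(2\pi/\beta)^{d/2}$. For $p\in\mathbb Z$ the sum runs over a coset of a lattice of rank $d-1$ and covolume $\sqrt d$, and it is asymptotic to $d^{-1/2}(2\pi/\beta)^{(d-1)/2}$. Since $\sqrt{\beta/2\pi d}\;Z_*(N)=Z_p(N)$ for $p\in\mathbb Z$, this proves (1). The same domination shows that all moments of $\sqrt\beta\,|v|$ are bounded. Hence $\beta v\to0$ in every $L^k$.

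\medskip
(2) Choose finitely many distinct occupation numbers $n_1,\dots,n_e$, belonging to modes $m_1,\dots,m_e$. Subtracting $l_\alpha$ from each $n_\alpha$ shows that
\[
\bP(n_1\geq l_1,\dots,n_e\geq l_e)=\frac{r(N-\sum m_\alpha l_\alpha)}{r(N)} .
\]
By (1) we may apply (\ref{eq:ratio}) to $r$. It follows that any finite collection of the variables $\beta m\,n^\pm_{i,m}$ converges in law to independent exponential variables $E^\pm_{i,m}$ of mean $1$. It also follows that $\bP(\beta m\,n^\pm_{i,m}\geq t)\leq Ce^{-t/2}$, uniformly in $m$ and in large $N$. Thus $\delta_{i,m}=\beta(n^+_{i,m}-n^-_{i,m})$ satisfies $\|\delta_{i,m}\|_{L^k}\leq C_k/m$.

Exchanging $n^+_{i,m}$ with $n^-_{i,m}$ for any set of pairs $(i,m)$ preserves the measure. So the joint law of the $\delta_{i,m}$ is invariant under all changes of signs. For $k\geq2$ and $m_0\geq1$, the inequalities of Khintchine and Minkowski give
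\[
\Bigl\|\sum_{m\geq m_0}\delta_{i,m}\Bigr\|_{L^k}\leq C_k\Bigl(\sum_{m\geq m_0}\|\delta_{i,m}\|^2_{L^k}\Bigr)^{1/2}\leq\frac{C_k}{\sqrt{m_0}} .
\]
With $m_0=1$ and (\ref{eq:mu}), this bounds the moments of $\beta\mu$. Letting first $N$ and then $m_0$ tend to infinity, we see that $\beta\mu$ converges in law to the vector with components
\[
X_i=\sum_{m\geq1}\frac{E^+_{i,m}-E^-_{i,m}}m .
\]
These are independent, and $\bE\,e^{uX_i}=\prod_m(1-u^2/m^2)^{-1}=\pi u/\sin\pi u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:morse}]
Write $s=s(V)$ and let $\sigma$ be the action of $\fk$ on $V$, so that $\|\sigma(\xi)\|\leq s|\xi|$. We identify $H^j(M,V_M)$ with the space of $V_M$-valued $(0,j)$-forms killed by $D=\sqrt2(\bar\partial+\bar\partial^*)$. Let
\[
\Lambda_j(V)=\sup|u(x)|^2,
\]
the supremum being over $x\in M$ and over such forms with $\|u\|_{L^2}\leq1$. If $\{u_\alpha\}$ is an orthonormal basis of this space and $e$ is a unit vector in the fibre at $x$, then $\sum_\alpha|\langle u_\alpha(x),e\rangle|^2\leq\Lambda_j(V)$. Summing over an orthonormal basis of the fibre and integrating, we get
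\[
\dim H^j(M,V_M)\leq\tbinom dj\operatorname{vol}(M)\,\Lambda_j(V)\dim V .
\]
It is therefore enough to show that $\Lambda_j(V)=O(s^d)$, and that $\Lambda_j(V)=o(s^d)$ when $j$ is not admissible.

\medskip
\emph{Rescaling.} Scale the metric so that the injectivity radius exceeds $2$. Choose a $K$-frame at $x$, take the corresponding real normal coordinates $y$, and extend the frame by radial parallel transport. The $\fk$-valued connection form is then $\frac12\sum R_{kl}\,y^kdy^l+O(|y|^2)$, where $R$ is the curvature at $x$. Since $M$ is K\"ahler, $D$ is the Dirac operator of this connection. In the coordinates $z=\sqrt s\,y$ we can write
\begin{equation}\label{eq:rescaled}
s^{-1/2}D=D_s\otimes1+\sum_{k,l}c_l\otimes\frac{z^k\,\sigma(R_{kl})}{2s}+\mathcal E_s .
\end{equation}
Here the $c_l$ are the constant Clifford matrices. The operator $D_s$ acts only on the form part, is uniformly elliptic, and its coefficients converge in $C^\infty_{\mathrm{loc}}$ to those of $\sum c_l\,\partial/\partial z^l$. The term $\mathcal E_s$ has order zero, and on each fixed ball all its derivatives are $O(s^{-1/2})$ in operator norm. These estimates are uniform in the frame and in $V$.

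Apply the interior elliptic estimates for $D_s$ to each component of $u$ in an orthonormal basis of $V$, sum the squares, and treat the last two terms of (\ref{eq:rescaled}) as a source. Iterating, and using the Sobolev inequality in the same way, we obtain for solutions of $Du=0$
\begin{equation}\label{eq:elliptic}
\|u\|_{C^k(|z|\leq\varrho)}\leq C_{k,\varrho}\,\|u\|_{L^2(|z|\leq\varrho+1,\ dz)},
\end{equation}
provided that $\varrho+1\leq2\sqrt s$. The constants do not depend on $V$. Since $dz=s^d\,dy$, this gives $\Lambda_j(V)\leq Cs^d$.

\medskip
\emph{The limit.} Suppose that $\Lambda_j(V)$ is not $o(s^d)$. We show that $j$ is admissible. There are representations $V_\nu$ with $s_\nu\to\infty$, frames at points $x_\nu$, and solutions $u_\nu$ such that in the rescaled coordinates
\[
|u_\nu(0)|=1,\qquad\int_{|z|\leq2\sqrt{s_\nu}}|u_\nu|^2\,dz\leq C .
\]
We may assume that the frames converge to a frame at a point $x$. Let $H$ be the Hilbert space ultraproduct of the $V_\nu$ along a free ultrafilter. By (\ref{eq:elliptic}), the $u_\nu$ are bounded in $C^2$ on every ball. Hence $u(z)=[u_\nu(z)]$ is a $C^1$ function on $\mathbb C^d$ with values in $\Lambda^{0,j}\otimes H$, and its first derivatives are the classes of those of the $u_\nu$. We have $|u(0)|=1$, and $\int|u|^2dz\leq C$ by equicontinuity.

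The operators $\sigma_\nu(\xi)/s_\nu$ define bounded skew-adjoint operators $\sigma_\infty(\xi)$ on $H$. They commute, because
\[
\bigl\|[\sigma_\nu(\xi)/s_\nu,\ \sigma_\nu(\xi')/s_\nu]\bigr\|\leq|[\xi,\xi']|/s_\nu\to0 .
\]
Passing to the limit in (\ref{eq:rescaled}) gives
\[
\sum_lc_l\Bigl(\frac\partial{\partial z^l}+\frac12\sum_kz^k\sigma_\infty(R_{kl})\Bigr)u=0 .
\]
By the spectral theorem, $H$ is an orthogonal sum of invariant subspaces $L^2(\fk^*,\tau)$, with $\tau$ a finite measure, on which $\sigma_\infty(\xi)$ is multiplication by the function $\eta\mapsto\sqrt{-1}\,\eta(\xi)$. Project $u$ to one of these on which it is not zero. Use Fubini's theorem and a countable dense set of test functions. We find $\eta\in\fk^*$ and a non-zero square integrable $(0,j)$-form on $\mathbb C^d$ which is killed, as a distribution, by
\[
D_\eta=\sum_lc_l\Bigl(\frac\partial{\partial z^l}+\frac{\sqrt{-1}}2\sum_kz^k\eta(R_{kl})\Bigr).
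\]

\medskip
\emph{The model operator.} The operator $D_\eta$ is the Dirac operator of a line bundle of constant curvature on $\mathbb C^d$. It is essentially self-adjoint, so our form lies in its $L^2$ kernel. This kernel is well known \cite{demailly,berman}. Choose unitary coordinates in which the curvature is diagonal, with eigenvalues $\alpha_1,\dots,\alpha_d$. On the coefficient of $d\bar z^J$, the operator $D_\eta^2$ is a sum of $d$ commuting non-negative operators. The $i$-th one is the Landau Hamiltonian of field strength $\alpha_i$ in the $i$-th variable, shifted by $-\alpha_i$ if $i\notin J$ and by $+\alpha_i$ if $i\in J$. It has non-zero $L^2$ kernel only if $\alpha_i>0$ in the first case, and only if $\alpha_i<0$ in the second. So the curvature has $j$ negative and $d-j$ positive eigenvalues. Up to the replacement of $\eta$ by $-\eta$ it is the form $\eta(R_x)$, and therefore $j$ is admissible.
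\end{proof}

\end{document}
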